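\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introPN}{Theorem \ref{thm:pn}}
\newtheorem*{introSq}{Theorem \ref{thm:squier}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathbf D}
\newcommand{\TT}{\mathbf T}
\newcommand{\PN}{\mathbf{PNTrans}[\mathbf f,\mathbf g]}
\newcommand{\gn}[1]{\mathsf{#1}}
\newcommand{\then}{\mathbin{;}}
\newcommand{\act}{\triangleright}
\newcommand{\val}[1]{\langle #1\rangle}
\newcommand{\var}[1]{\underline{#1}}

\title{A short proof of coherence for pseudonatural transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

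\begin{document}
\maketitle

\begin{abstract}
Lucas proved a coherence theorem for pseudonatural transformations by deducing it from a rewriting theorem on critical triples. We give short and independent proofs of both results. The first is a structural induction on terms, and it removes the restriction on the weight of the target. The second is a single Noetherian induction, carried out in the given polygraph. Neither proof relies on another coherence theorem.
\end{abstract}

\tableofcontents

\section*{Introduction}

\subsection*{Coherence and polygraphs}

Mac Lane's theorem \cite{ML} says that two bracketings of a product in a monoidal category are related by only one isomorphism built from the constraints. The same is true of bicategories \cite{MP} and of pseudofunctors. One can prove such results by strictification \cite{Power,JS} or by direct combinatorics \cite{MaPo}. One can also prove them by rewriting, following Squier \cite{SOK} and Guiraud and Malbos \cite{GM09}. In this last approach the operations, constraints and axioms of a structure are the generating $2$-, $3$- and $4$-cells of a polygraph $\Sigma$. The problem is then to connect parallel $3$-cells by a $4$-cell in the free $(4,2)$-category $\Sigma^{*(2)}$.

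\subsection*{The two theorems of Lucas}

In \cite{Lucas}, Lucas encodes pseudonatural transformations by a $(4,2)$-polygraph $\PN$. He solves the problem for the $3$-cells whose $1$-target has weight $1$, that is, for operations with a single output. We prove his theorem without this restriction.

\begin{introPN}
Let $\mathbf f,\mathbf g:\CC\to\DD$ be maps of sets. Any two parallel $3$-cells of $\PN^{*(2)}$ are the source and the target of a $4$-cell.
\end{introPN}

The $3$-cells of $\PN$ are not confluent, so Squier's theorem does not apply to them. Lucas therefore rewrites one dimension lower, and establishes the following general result, which we also reprove.

\begin{introSq}
Let $\Sigma$ be a $(4,2)$-polygraph that satisfies the $2$-Squier condition of depth $2$. Any two parallel $3$-cells of $\Sigma^{*(2)}$ whose $1$-target is a normal form are the source and the target of a $4$-cell.
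\end{introSq}

The only earlier proofs of these statements that we know of are those of Lucas. For Theorem \ref{thm:squier} he develops a theory of white-categories, transforms the polygraph five times, and ends with an induction on pairs of multisets. To reach pseudonatural transformations he then needs termination proofs by derivations, Squier's theorem for $3$-cells, and an elimination of the units by inspection of critical pairs. None of these tools is used here.

\subsection*{Sketch of the proofs and related work}

For Theorem \ref{thm:pn}, we let formal composites act on lists. This is the method of Beylin and Dybjer for monoidal categories \cite{BD}, a syntactic form of the Yoneda argument of \cite{JS}; see \cite{Saville} for related methods in bicategories. To accommodate a transformation $\tau:F\Rightarrow G$ we add one clause: when $Fx$ is put in front of a list that begins with $\tau$, it crosses $\tau$ and becomes $Gx$. Each axiom is then exactly what one case of the induction requires. To pass from terms to the polygraph, we observe that the cells of $\PN$ themselves form a pseudonatural transformation.

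For Theorem \ref{thm:squier}, we sort the reductions of a word to its normal form by their first step. By induction, the reductions with a given first step form a contractible groupoid. Local branchings provide bridges between these groupoids, and triple branchings say that bridges compose. This is the induction of Newman \cite{Newman} and Squier, taken one dimension higher. Sorting factorisations by an extreme factor is also the idea of Deligne's contractibility theorem for positive braids \cite{Deligne}. Critical triples were used by Guiraud and Malbos \cite{GM12} to build resolutions, and Henry \cite{Henry} has recently obtained a quasicategorical counterpart. In these two works the rewriting steps are invertible, whereas Theorem \ref{thm:squier} does not allow them to be inverted.

\subsection*{Organisation}

Sections \ref{sec:rewriting} and \ref{sec:pn} recall the definitions and state Theorems \ref{thm:squier} and \ref{thm:pn}. Section \ref{sec:proofpn} proves Theorem \ref{thm:pn} and Section \ref{sec:proofsq} proves Theorem \ref{thm:squier}. The last two sections are independent of each other.

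\section{Polygraphs and rewriting}\label{sec:rewriting}

Section \ref{ss:poly} fixes the notation. Section \ref{ss:squier} recalls from \cite{Lucas} the Squier condition of depth $2$ and states Theorem \ref{thm:squier}.

\subsection{Polygraphs}\label{ss:poly}

We refer to \cite{Book} for polygraphs. Compositions are written in diagrammatic order. We denote $\star_0$ by juxtaposition, $\star_1$ by a dot and $\star_2$ by a semicolon, in decreasing order of precedence. A cell also stands for its identities.

Let $\Sigma$ be a $(4,2)$-polygraph. In the free $(4,2)$-category $\Sigma^{*(2)}$, the $3$-cells and the $4$-cells are invertible. We write $\K$ for the $3$-category obtained by identifying two $3$-cells whenever there is a $4$-cell between them. For parallel $1$-cells $u$ and $v$, the $2$-cells $u\Rightarrow v$ and the $3$-cells of $\K$ between them form a groupoid $\K(u,v)$. Both theorems assert that certain groupoids $\K(u,v)$ are \emph{thin}, meaning that parallel arrows are equal.

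A \emph{step} is a $2$-cell $v\gamma v'$, where $\gamma\in\Sigma_2$ and $v,v'$ are $1$-cells. We use only the following standard description of the free cells.
\begin{itemize}
\item[(P1)] Every $2$-cell is the $\star_1$-composite of a finite sequence of steps. Two sequences with the same source have the same composite if and only if they are related by finitely many \emph{exchanges}. An exchange replaces two consecutive steps $hv,\ u'k$ by $uk,\ hv'$, or conversely, where $h:u\Rightarrow u'$ and $k:v\Rightarrow v'$ are steps.
\item[(P2)] Every $3$-cell is a finite $\star_2$-composite of \emph{elementary} $3$-cells and their inverses. An elementary $3$-cell is one of the form $p\cdot v\gamma v'\cdot q$, where $\gamma\in\Sigma_3$ and $p,q$ are $2$-cells.
\end{itemize}

\subsection{Branchings and their fillings}\label{ss:squier}

Assume that $\Sigma$ is \emph{$2$-convergent}: there is no infinite sequence of composable steps, and any two $2$-cells with the same source can be extended to a common target. Every $1$-cell then reduces to a unique \emph{normal form}, that is, to a $1$-cell which is the source of no step. Moreover every step rewrites a non-empty factor of its source, since a rule with empty source could be applied forever.

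\begin{defn}
A \emph{local branching} is a pair or a triple of steps with the same source. It is \emph{aspherical} if two of its steps are equal. It is \emph{Peiffer} if it is not aspherical and its source can be written $uv$ so that every step acts inside $u$ or inside $v$, both cases occurring. Otherwise it is \emph{overlapping}. An overlapping branching is \emph{critical} if it is minimal with respect to whiskering by $1$-cells.
\end{defn}

An overlapping branching is a whiskering of a unique critical one, obtained by deleting the letters that none of its steps rewrites.

\begin{defn}
A \emph{filling} of a local branching $(f,g)$ consists of two $2$-cells $f_g,g_f$ and a $3$-cell $f\cdot f_g\Rrightarrow g\cdot g_f$. The polygraph $\Sigma$ satisfies the \emph{$2$-Squier condition} if it is $2$-convergent and $\Sigma_3$ consists of one filling for each critical pair, taken in one of its two orders.
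\end{defn}

Under this condition every local branching $(f,g)$ has a \emph{canonical filling}
\[
A_{f,g}:f\cdot f_g\Rrightarrow g\cdot g_f .
\]
If $f=g$, it is the identity of $f$, and $f_f$ is an identity. For a Peiffer pair $\{hv,uk\}$, it is the identity of $hv\cdot u'k=uk\cdot hv'$. For an overlapping pair, it is the appropriate whiskering of the generating $3$-cell or of its inverse, according to the order of the pair. Thus $A_{g,f}=A_{f,g}^{-1}$, and canonical fillings commute with whiskering by $1$-cells.

\begin{defn}\label{def:triple}
A \emph{filling} of a local branching $(f,g,h)$ consists of $2$-cells $r_1,r_2,r_3$, of $3$-cells
\[
B_f:f_g\cdot r_1\Rrightarrow f_h\cdot r_3,\qquad
B_g:g_f\cdot r_1\Rrightarrow g_h\cdot r_2,\qquad
B_h:h_f\cdot r_3\Rrightarrow h_g\cdot r_2,
\]
and of a $4$-cell of $\Sigma^{*(2)}$ witnessing the following equality in $\K$:
\begin{equation}\label{eq:cube}\tag{C}
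(A_{f,g}\cdot r_1)\then(g\cdot B_g)\then(A_{g,h}\cdot r_2)
=(f\cdot B_f)\then(A_{f,h}\cdot r_3)\then(h\cdot B_h).
\end{equation}
The polygraph $\Sigma$ satisfies the \emph{$2$-Squier condition of depth $2$} if it satisfies the $2$-Squier condition and $\Sigma_4$ consists of one filling for each critical triple, taken in one of its orders.
\end{defn}

\begin{thm}[{\cite[Theorem 1.4.9]{Lucas}}]\label{thm:squier}
Let $\Sigma$ be a $(4,2)$-polygraph that satisfies the $2$-Squier condition of depth $2$. Any two parallel $3$-cells of $\Sigma^{*(2)}$ whose $1$-target is a normal form are the source and the target of a $4$-cell.
\end{thm}

\section{Pseudonatural transformations and their polygraph}\label{sec:pn}

Section \ref{ss:axioms} lists the usual axioms. Section \ref{ss:pnpoly} transcribes into formulas the string diagrams that define $\PN$ in \cite{Lucas}, and states Theorem \ref{thm:pn}.

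\subsection{The axioms}\label{ss:axioms}

In a bicategory we write $\otimes$ for horizontal composition, $I$ for the unit $1$-cells, and a semicolon for vertical composition. We omit the indices that the context determines. The constraints are natural isomorphisms $\alpha_{x,y,z}:(x\otimes y)\otimes z\to x\otimes(y\otimes z)$, $\lambda_x:I\otimes x\to x$ and $\rho_x:x\otimes I\to x$ such that
\begin{align}
(\alpha_{x,y,z}\otimes t)\then\alpha_{x,y\otimes z,t}\then(x\otimes\alpha_{y,z,t})
 &=\alpha_{x\otimes y,z,t}\then\alpha_{x,y,z\otimes t},\label{ax:pent}\\
\alpha_{x,I,y}\then(x\otimes\lambda_y)&=\rho_x\otimes y.\label{ax:tri}
\end{align}
A pseudofunctor $F:\B\to\B'$ consists of a map on objects, functors between the hom-categories, and natural isomorphisms $\phi_{x,y}:F(x\otimes y)\to Fx\otimes Fy$ and $\psi:FI\to I$ such that
\begin{align}
F\alpha_{x,y,z}\then\phi_{x,y\otimes z}\then(Fx\otimes\phi_{y,z})
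 &=\phi_{x\otimes y,z}\then(\phi_{x,y}\otimes Fz)\then\alpha,\label{ax:Fa}\\
F\lambda_x&=\phi_{I,x}\then(\psi\otimes Fx)\then\lambda_{Fx},\label{ax:Fl}\\
F\rho_x&=\phi_{x,I}\then(Fx\otimes\psi)\then\rho_{Fx}.\label{ax:Fr}
\end{align}
A pseudonatural transformation $\tau:F\Rightarrow G$ consists of $1$-cells $\tau_a:Fa\to Ga$ and isomorphisms $\sigma_x:Fx\otimes\tau_b\to\tau_a\otimes Gx$, natural in $x:a\to b$, such that
\begin{align}
\sigma_I\then(\tau\otimes\psi^G)\then\rho&=(\psi^F\otimes\tau)\then\lambda,\label{ax:sI}\\
\sigma_{x\otimes y}\then(\tau\otimes\phi^G)
 &=(\phi^F\otimes\tau)\then\alpha\then(Fx\otimes\sigma_y)\then\alpha^{-1}
   \then(\sigma_x\otimes Gy)\then\alpha.\label{ax:sxy}
\end{align}

\subsection{The polygraph $\PN$}\label{ss:pnpoly}

\begin{defn}
Let $\mathbf f,\mathbf g:\CC\to\DD$ be maps of sets. The $(4,2)$-polygraph $\PN$ has $\CC\sqcup\DD$ as its set of $0$-cells, and has the following generators.

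\smallskip\noindent\textbf{Dimension 1.}
There is a \emph{wire} $\gn c:a\to a'$ for all $a,a'\in\CC$, and a wire $\gn d:b\to b'$ for all $b,b'\in\DD$. There are two \emph{walls} $\gn f:a\to\mathbf f(a)$ and $\gn g:a\to\mathbf g(a)$ for each $a\in\CC$. Each formula below stands for one generator for every way of labelling it by $0$-cells, and $\gn x$ stands either for $\gn c$ throughout or for $\gn d$ throughout.

\smallskip\noindent\textbf{Dimension 2.}
\[
\gn m:\gn{xx}\Rightarrow\gn x,\qquad
\gn e:1\Rightarrow\gn x,\qquad
\gn F:\gn{cf}\Rightarrow\gn{fd},\qquad
\gn G:\gn{cg}\Rightarrow\gn{gd},\qquad
\gn t:\gn g\Rightarrow\gn{fd}.
\]

\noindent\textbf{Dimension 3.}
\begin{gather*}
\alpha:\gn{mx}\cdot\gn m\Rrightarrow\gn{xm}\cdot\gn m,\qquad
\lambda:\gn{ex}\cdot\gn m\Rrightarrow\gn x,\qquad
\rho:\gn{xe}\cdot\gn m\Rrightarrow\gn x,\\
\phi^F:\gn{mf}\cdot\gn F\Rrightarrow\gn{cF}\cdot\gn{Fd}\cdot\gn{fm},\qquad
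\psi^F:\gn{ef}\cdot\gn F\Rrightarrow\gn{fe},\qquad
\sigma:\gn{ct}\cdot\gn{Fd}\cdot\gn{fm}\Rrightarrow\gn G\cdot\gn{td}\cdot\gn{fm},
\end{gather*}
together with $\phi^G$ and $\psi^G$, in which $\gn g,\gn G$ replace $\gn f,\gn F$.

\smallskip\noindent\textbf{Dimension 4.}
The generating $4$-cells are the axioms \eqref{ax:pent}--\eqref{ax:sxy} written without variables. They impose on $\K$ the relations below, together with the copies of $(3')$--$(5')$ for $\gn g,\gn G$.
\begin{align*}
(\alpha\gn x\cdot\gn m)\then(\gn{xmx}\cdot\alpha)\then(\gn x\alpha\cdot\gn m)
 &=(\gn{mxx}\cdot\alpha)\then(\gn{xxm}\cdot\alpha)\tag{$1'$}\\
(\gn{xex}\cdot\alpha)\then(\gn x\lambda\cdot\gn m)&=\rho\gn x\cdot\gn m\tag{$2'$}\\
(\alpha\gn f\cdot\gn F)\then(\gn{cmf}\cdot\phi)\then(\gn c\phi\cdot\gn{Fd}\cdot\gn{fm})
 &=(\gn{mcf}\cdot\phi)\then(\gn{ccF}\cdot\phi\gn d\cdot\gn{fm})
   \then(\gn{ccF}\cdot\gn{cFd}\cdot\gn{Fdd}\cdot\gn f\alpha)\tag{$3'$}\\
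\lambda\gn f\cdot\gn F
 &=(\gn{ecf}\cdot\phi)\then(\gn F\cdot\psi\gn d\cdot\gn{fm})\then(\gn F\cdot\gn f\lambda)\tag{$4'$}\\
\rho\gn f\cdot\gn F
 &=(\gn{cef}\cdot\phi)\then(\gn c\psi\cdot\gn{Fd}\cdot\gn{fm})\then(\gn F\cdot\gn f\rho)\tag{$5'$}\\
(\gn{eg}\cdot\sigma)\then(\psi^G\cdot\gn{td}\cdot\gn{fm})\then(\gn t\cdot\gn f\rho)
 &=(\gn t\cdot\psi^F\gn d\cdot\gn{fm})\then(\gn t\cdot\gn f\lambda)\tag{$6'$}\\
(\gn{mg}\cdot\sigma)\then(\phi^G\cdot\gn{td}\cdot\gn{fm})
 &=(\gn{cct}\cdot\phi^F\gn d\cdot\gn{fm})\then(\gn{cct}\cdot\gn{cFd}\cdot\gn{Fdd}\cdot\gn f\alpha)\tag{$7'$}\\
 &\qquad\then(\gn c\sigma\cdot\gn{Fd}\cdot\gn{fm})
   \then(\gn{cG}\cdot\gn{ctd}\cdot\gn{Fdd}\cdot\gn f\alpha^{-1})\\
 &\qquad\then(\gn{cG}\cdot\sigma\gn d\cdot\gn{fm})
   \then(\gn{cG}\cdot\gn{Gd}\cdot\gn{tdd}\cdot\gn f\alpha)
\end{align*}
\end{defn}

\begin{thm}[Coherence for pseudonatural transformations]\label{thm:pn}
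Let $\mathbf f,\mathbf g:\CC\to\DD$ be maps of sets. Any two parallel $3$-cells of $\PN^{*(2)}$ are the source and the target of a $4$-cell.
\end{thm}

The \emph{weight} of a $1$-cell is its number of wires. Theorem 3.3.8 of \cite{Lucas} is the case where the common $1$-target has weight $1$.

\section{Proof of Theorem \ref{thm:pn}}\label{sec:proofpn}

In Section \ref{ss:terms} we show that, for any pseudonatural transformation, parallel canonical arrows between terms are equal. In Section \ref{ss:generic} we apply this to a transformation made of the cells of $\PN$.

\subsection{Normalisation of terms}\label{ss:terms}

We begin with a classical identity, whose proof we include for completeness.

\begin{lem}[Kelly \cite{Kelly}]\label{lem:kelly}
In a bicategory, $\alpha_{I,x,y}\then\lambda_{x\otimes y}=\lambda_x\otimes y$.
\end{lem}
\begin{proof}
Put $\theta=(\alpha_{I,I,x}\otimes y)\then\alpha_{I,I\otimes x,y}$. Then
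\begin{align*}
\theta\then\bigl(I\otimes(\alpha_{I,x,y}\then\lambda_{x\otimes y})\bigr)
 &=\alpha_{I\otimes I,x,y}\then\bigl(\rho_I\otimes(x\otimes y)\bigr)
 &&\text{by \eqref{ax:pent} and \eqref{ax:tri},}\\
\theta\then\bigl(I\otimes(\lambda_x\otimes y)\bigr)
 &=\bigl((\rho_I\otimes x)\otimes y\bigr)\then\alpha_{I,x,y}
 &&\text{by naturality and \eqref{ax:tri}.}
\end{align*}
The right-hand sides agree by naturality. Now $\theta$ is invertible, and the functor $I\otimes-$ is faithful because it is isomorphic to the identity.
\end{proof}

Fix pseudofunctors $F,G:\B\to\B'$ and a pseudonatural transformation $\tau:F\Rightarrow G$.

\begin{defn}
The \emph{terms} $s$ of $\B$ and $S$ of $\B'$ are the formal expressions
\[
s::=\var x\mid I_a\mid s\otimes s,\qquad\qquad
S::=\var y\mid\tau_a\mid I_b\mid S\otimes S\mid Fs\mid Gs .
\]
Here $a$ and $b$ are objects of $\B$ and $\B'$, and there is one \emph{variable} $\var x$ or $\var y$ for each $1$-cell of $\B$ or $\B'$. A term has a $1$-cell as its value, and $\otimes$ is formed only when the values are composable.

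An \emph{arrow} $S\to T$ is an invertible $2$-cell between the values of $S$ and $T$, with the terms $S$ and $T$ recorded as its source and target; likewise in $\B$. The \emph{canonical} arrows form the smallest class that contains the identities and the components of $\alpha,\lambda,\rho,\phi,\psi,\sigma$ at terms, and is closed under composition, inversion, $\otimes$, $F$ and $G$.
\end{defn}

\begin{defn}\label{def:nu}
An \emph{atom} is a term $\var y$, $\tau_a$, $F\var x$ or $G\var x$. A \emph{list} is a term $I_b$, or a term $L\otimes W$ where $L$ is an atom and $W$ is a list. For a term $S$ of $\B'$ and a list $W$ composable with it, we define a list $S*W$ and an arrow $\nu_{S,W}:S\otimes W\to S*W$ by the following clauses, where $H$ is $F$ or $G$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|l|l|l|}
\hline
 & S & S*W & \nu_{S,W}\\
\hline
\text{(a)} & F\var x,\ \text{if } x:a\to b \text{ and } W=\tau_b\otimes V
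 & \tau_a\otimes(G\var x\otimes V) & \alpha^{-1}\then(\sigma_x\otimes V)\then\alpha\\
\text{(b)} & \text{an atom, in all other cases} & S\otimes W & 1\\
\text{(c)} & I & W & \lambda_W\\
\text{(d)} & R\otimes T & R*(T*W) & \alpha\then(R\otimes\nu_{T,W})\then\nu_{R,T*W}\\
\text{(e)} & HI & I*W & (\psi\otimes W)\then\nu_{I,W}\\
\text{(f)} & H(s\otimes t) & (Hs\otimes Ht)*W & (\phi\otimes W)\then\nu_{Hs\otimes Ht,W}\\
\hline
\end{array}
\]
The recursion is well founded: it treats first the terms $Hs$ by induction on $s$, and then all terms by induction on $S$.
\end{defn}

\begin{prop}\label{prop:terms}
Two canonical arrows with the same source term and the same target term are equal.
\end{prop}
\begin{proof}
It suffices to treat $\B'$. The statement for $\B$ follows by taking $\B$ as the target bicategory and the empty bicategory as the source.

Call an arrow $\gamma:S\to T$ \emph{regular} if, for every list $W$ composable with $S$,
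\[
S*W=T*W\qquad\text{and}\qquad(\gamma\otimes W)\then\nu_{T,W}=\nu_{S,W}.
\]
There is at most one regular arrow $S\to T$: the case $W=I$ determines $\gamma\otimes I$, and $-\otimes I$ is faithful. We show that every canonical arrow of $\B'$ is regular.

\smallskip\noindent\emph{Closure properties.}
Regular arrows include the identities and are closed under composition and inversion. Let $\gamma:S\to S'$ and $\delta:T\to T'$ be regular, and put $V=T*W=T'*W$. Then $S*V=S'*V$, and by (d) and the naturality of $\alpha$,
\begin{align*}
((\gamma\otimes\delta)\otimes W)\then\nu_{S'\otimes T',W}
 &=\alpha\then\bigl(\gamma\otimes((\delta\otimes W)\then\nu_{T',W})\bigr)\then\nu_{S',V}\\
 &=\alpha\then(S\otimes\nu_{T,W})\then(\gamma\otimes V)\then\nu_{S',V}
  \;=\;\nu_{S\otimes T,W}.
\end{align*}
So $\gamma\otimes\delta$ is regular.

\smallskip\noindent\emph{The arrows $\alpha$, $\lambda$, $\rho$.}
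The condition on lists is clear from (c) and (d). The same clauses and naturality give
\begin{align*}
\nu_{(R\otimes S)\otimes T,W}&=\alpha_{R\otimes S,T,W}\then\alpha_{R,S,T\otimes W}\then\kappa,
&\nu_{T\otimes I,W}&=\alpha_{T,I,W}\then(T\otimes\lambda_W)\then\nu_{T,W},\\
\nu_{R\otimes(S\otimes T),W}&=\alpha_{R,S\otimes T,W}\then(R\otimes\alpha_{S,T,W})\then\kappa,
&\nu_{I\otimes T,W}&=\alpha_{I,T,W}\then\lambda_{T\otimes W}\then\nu_{T,W},
\end{align*}
where $\kappa=(R\otimes(S\otimes\nu_{T,W}))\then(R\otimes\nu_{S,T*W})\then\nu_{R,S*(T*W)}$. Hence $\alpha$ is regular by \eqref{ax:pent}, $\rho$ by \eqref{ax:tri}, and $\lambda$ by Lemma \ref{lem:kelly}.

\smallskip\noindent\emph{The arrows $\psi$, $\phi$.}
They are regular by (e) and (f).

\smallskip\noindent\emph{The arrows $H\gamma$, for $\gamma$ canonical in $\B$.}
We use induction on $\gamma$. Axioms \eqref{ax:Fa}, \eqref{ax:Fl} and \eqref{ax:Fr} express $H\alpha$, $H\lambda$ and $H\rho$ as composites of arrows already known to be regular. Moreover $H$ preserves identities, composites and inverses, and $H(\gamma\otimes\delta)=\phi\then(H\gamma\otimes H\delta)\then\phi^{-1}$ by naturality.

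\smallskip\noindent\emph{The arrows $\sigma_s$.}
We use induction on $s$. If $s=\var x$ with $x:a\to b$, then both $F\var x\otimes\tau_b$ and $\tau_a\otimes G\var x$ send $W$ to $\tau_a\otimes(G\var x\otimes W)$. By (a), (b) and (d),
\[
\nu_{F\var x\otimes\tau_b,W}
=\alpha\then\alpha^{-1}\then(\sigma_x\otimes W)\then\alpha
=(\sigma_x\otimes W)\then\nu_{\tau_a\otimes G\var x,W}.
\]
Finally, \eqref{ax:sI} expresses $\sigma_I$ as a composite of regular arrows, and \eqref{ax:sxy} does the same for $\sigma_{s\otimes t}$ once $\sigma_s$ and $\sigma_t$ are regular.
\end{proof}

\subsection{From terms to the cells of the polygraph}\label{ss:generic}

Let $\K$ be the $3$-category presented by $\PN$. For $1$-cells $w,v,w'$ with $wv$ defined, put
\[
\M_v(w,w')=\K(w',wv),
\]
which is empty unless $w'$ and $wv$ are parallel. By a \emph{cell} of a groupoid we mean an object or an arrow. For cells $P$ of $\M_v(w,w')$, $Q$ of $\M_{v'}(w',w'')$ and $h$ of $\K(v,\bar v)$, put
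\[
P\diamond Q=Q\cdot Pv'\ \in\M_{vv'}(w,w''),\qquad\qquad
P\act h=P\cdot wh\ \in\M_{\bar v}(w,w').
\]
The first formula is the familiar Kleisli composition. Both operations are functors of two variables. The operation $\diamond$ is associative, with units $1_w\in\M_1(w,w)$, and we have
\begin{equation}\label{eq:act}
P\act(h\cdot h')=(P\act h)\act h',\qquad\qquad
(P\diamond Q\diamond R)\act vkv''=P\diamond(Q\act k)\diamond R .
\end{equation}
In the second identity, $R$ is a cell of $\M_{v''}(w'',w''')$ and $k$ is a cell of $\K(v',\bar v')$. By the exchange law, both of its sides equal $R\cdot Qv''\cdot Pkv''$.

\begin{defn}
Let $v=\ell_1\cdots\ell_n$, where the $\ell_i$ are wires or walls. A \emph{chain} over $v$ consists of $1$-cells $w_0,\dots,w_n$ and of cells $P_i$ of $\M_{\ell_i}(w_{i-1},w_i)$. When $\ell_i$ is a wall, we require that $w_i=w_{i-1}\ell_i$ and that $P_i$ be the identity of $w_i$, written $\iota$. The \emph{value} of the chain is $\val{P_1,\dots,P_n}=P_1\diamond\dots\diamond P_n$, or $1_{w_0}$ if $n=0$.
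\end{defn}

Let the objects of $\B$ and of $\B'$ be the $1$-cells of $\K$ whose target lies in $\CC$ and in $\DD$ respectively. Put $\B(w,w')=\M_{\gn c}(w,w')$ and $\B'(w,w')=\M_{\gn d}(w,w')$, using the wire from the target of $w$ to that of $w'$. Put $Fw=w\gn f$ and $Gw=w\gn g$, so that $\M_{\gn{fd}}(w,w')=\B'(Fw,w')$ and $\M_{\gn{gd}}(w,w')=\B'(Gw,w')$. Each generator of dimension $2$ or $3$ now defines an operation on the chains over its $1$-source. With lower-case letters denoting objects, we set
\begin{gather*}
P\otimes Q=\val{P,Q}\act\gn m,\qquad I_w=1_w\act\gn e,\\
FP=\val{P,\iota}\act\gn F,\qquad GP=\val{P,\iota}\act\gn G,\qquad\tau_w=\val{\iota}\act\gn t,\\
\alpha_{p,q,r}=\val{p,q,r}\act\alpha,\qquad\lambda_p=\val p\act\lambda,\qquad\rho_p=\val p\act\rho,\\
\phi_{p,q}=\val{p,q,\iota}\act\phi,\qquad\psi_w=\val\iota\act\psi,\qquad\sigma_p=\val{p,\iota}\act\sigma .
\end{gather*}
Since $\iota\diamond P=P$, the second identity of \eqref{eq:act} gives the following rule.

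\begin{quote}
\textbf{Substitution rule.} Let $\gamma$ be a generator of dimension $2$ or $3$. To apply $-\act v\gamma v'$ to the value of a chain, replace the entries lying over the $1$-source of $\gamma$ by the result of the corresponding operation, preceded by $\iota$ if $\gamma$ involves a wall. If $\gamma$ is a $3$-cell, the replaced entries are assumed to be objects.
\end{quote}

\begin{lem}\label{lem:generic}
These data define bicategories $\B$ and $\B'$, pseudofunctors $F,G:\B\to\B'$, and a pseudonatural transformation $\tau:F\Rightarrow G$.
\end{lem}
\begin{proof}
The operations $\otimes$, $F$ and $G$ are functors because $\diamond$ and $\act$ are. A generating $3$-cell $\gamma:h\Rrightarrow h'$ gives a natural isomorphism $\val-\act\gamma$ from $\val-\act h$ to $\val-\act h'$. The substitution rule, applied to one step of $h$ or $h'$ at a time, identifies these two functors with the source and target required in Section \ref{ss:axioms}. For $\sigma$, for instance, the two computations are
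\begin{gather*}
(P,\iota)\xrightarrow{\ \gn{ct}\ }(P,\iota,\tau)\xrightarrow{\ \gn{Fd}\ }(\iota,FP,\tau)
 \xrightarrow{\ \gn{fm}\ }(\iota,FP\otimes\tau),\\
(P,\iota)\xrightarrow{\ \gn G\ }(\iota,GP)\xrightarrow{\ \gn{td}\ }(\iota,\tau,GP)
 \xrightarrow{\ \gn{fm}\ }(\iota,\tau\otimes GP).
\end{gather*}
Finally, let both sides of a relation $(i')$ act on a chain of objects. The same rule turns $(i')$ into axiom $(i)$, factor by factor. For instance the factor $\gn c\sigma\cdot\gn{Fd}\cdot\gn{fm}$ of $(7')$ sends $(p,q,\iota)$ successively to $(p,\iota,\sigma_q)$, to $(\iota,Fp,\sigma_q)$ and to $(\iota,Fp\otimes\sigma_q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pn}]
Fix a $1$-cell $u=\ell_1\cdots\ell_n$. We first attach to each $2$-cell $p:u\Rightarrow v$ a chain $\TT(p)$ over $v$ whose entries over the wires are terms of $\B$ or $\B'$.

For $\TT(1_u)$, take $w_i=\ell_1\cdots\ell_i$, and let the $i$-th entry be the identity of $w_i$, regarded as a variable when $\ell_i$ is a wire. For a general $p$, write $p$ as a sequence of steps and perform the corresponding substitutions formally on $\TT(1_u)$. The two steps of an exchange replace disjoint blocks of entries, and leave the $1$-cells $w_i$ at the ends of these blocks unchanged. They therefore commute, and $\TT(p)$ is well defined by (P1). Since $w_0$ is an identity, the substitution rule gives
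\[
\val{\TT(p)}=1_u\act p=p .
\]

We claim that every arrow $A:p\Rrightarrow q$ of $\K(u,v)$ is the value of a chain whose entries over the wires are canonical arrows $\TT(p)_i\to\TT(q)_i$. This holds for identities, and it is stable under composition and inversion because $\diamond$ is a functor. By (P2) we may therefore assume that $A$ is elementary:
\[
A=p_0\cdot v_1\gamma v_2\cdot p_1=\bigl(\val{\TT(p_0)}\act v_1\gamma v_2\bigr)\act p_1,
\qquad\gamma:h\Rrightarrow h'.
\]
The substitution for $\gamma$ produces a chain in which one entry is a component of a constraint at terms, and the others are identities. By the computation in Lemma \ref{lem:generic}, performed on terms, it goes from $\TT(p_0\cdot v_1hv_2)$ to $\TT(p_0\cdot v_1h'v_2)$. Each step of $p_1$ then applies $\otimes$, $F$ or $G$ to entries, or inserts the identity of a term $I$ or $\tau$, and it acts in the same way on the source and target terms. These operations preserve canonical arrows, which proves the claim.

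By Proposition \ref{prop:terms}, the entries of such a chain are determined by $\TT(p)$ and $\TT(q)$. Hence $A$ is determined by $p$ and $q$, and $\K(u,v)$ is thin.
\end{proof}

\section{Proof of Theorem \ref{thm:squier}}\label{sec:proofsq}

In this section $\Sigma$ satisfies the $2$-Squier condition of depth $2$, and $\K$ is the $3$-category that it presents. Section \ref{ss:triples} extends the fillings from critical triples to all triples. Section \ref{ss:induction} contains the induction.

\subsection{Fillings of triples}\label{ss:triples}

\begin{lem}\label{lem:triples}
Any three steps with the same source can be ordered so that they have a filling.
\end{lem}
\begin{proof}
If the triple is overlapping, whisker the filling of the underlying critical triple.

If it is aspherical, order it so that $f=g$. Take $r_1=f_h$, and take identities for $r_2$, $r_3$, $B_f$, $B_g$ and $B_h$. Both sides of \eqref{eq:cube} are then $A_{f,h}$.

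If it is Peiffer, then up to order and left--right symmetry it is $(f,g,h)=(f'v,g'v,uk)$, where $f'$ and $g'$ have source $u$ and $k:v\Rightarrow v'$. Write $A=A_{f',g'}:f'\cdot p\Rrightarrow g'\cdot q$, and let $w$ be its $1$-target. Take
\[
r_1=wk,\qquad r_2=qv',\qquad r_3=pv',\qquad B_h=Av'.
\]
By the exchange law we may take identities for $B_f$ and $B_g$. Since $A_{f,h}$ and $A_{g,h}$ are identities too, \eqref{eq:cube} reads $Av\cdot wk=uk\cdot Av'$. This is again the exchange law.
\end{proof}

\subsection{The induction}\label{ss:induction}

Call a groupoid \emph{contractible} if it is non-empty and has exactly one arrow from any object to any other object, or to itself. Theorem \ref{thm:squier} follows at once from the next statement.

\begin{prop}
For every $1$-cell $u$ with normal form $z$, the groupoid $\K(u,z)$ is contractible.
\end{prop}
\begin{proof}
We use Noetherian induction on $u$. If $u=z$, the only object is $1_z$. The source and the target of an elementary $3$-cell each contain a step, so the only arrow is the identity.

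Now let $u\neq z$. Every $1$-cell $u'$ reached from $u$ in at least one step has normal form $z$, so $\K(u',z)$ is contractible by the induction hypothesis. Let $X$ be the set of pairs $\xi=(f,p)$, where $f:u\Rightarrow u'$ is a step and $p:u'\Rightarrow z$ is a $2$-cell, and put $|\xi|=f\cdot p$. The set $X$ is non-empty, and every object of $\K(u,z)$ is of the form $|\xi|$. A \emph{bridge} from $\xi=(f,p)$ to $\eta=(g,q)$ is an arrow $|\xi|\Rrightarrow|\eta|$ of the form
\[
(f\cdot C)\then(A_{f,g}\cdot r)\then(g\cdot D),
\]
where $r$ is a $2$-cell with target $z$, and $C:p\Rrightarrow f_g\cdot r$ and $D:g_f\cdot r\Rrightarrow q$ are $3$-cells.

\smallskip\noindent\emph{Step 1: there is exactly one bridge $b(\xi,\eta)$ from $\xi$ to $\eta$.}
By the induction hypothesis a suitable $r$ exists, and for each $r$ the arrows $C$ and $D$ exist and are unique. If $r'$ is another choice, the induction hypothesis provides $E:r\Rrightarrow r'$, and the exchange law gives
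\[
A_{f,g}\cdot r=(f\cdot f_g\cdot E)\then(A_{f,g}\cdot r')\then(g\cdot g_f\cdot E^{-1}).
\]
So the bridge built on $r$ is also the bridge built on $r'$. Since $A_{g,f}=A_{f,g}^{-1}$, we have $b(\eta,\xi)=b(\xi,\eta)^{-1}$.

\smallskip\noindent\emph{Step 2: $b(\xi,\eta)\then b(\eta,\zeta)=b(\xi,\zeta)$.}
Let $\zeta=(h,s)$. The identity says that the loop $b(\xi,\eta)\then b(\eta,\zeta)\then b(\zeta,\xi)$ is trivial, and this does not depend on the order of $\xi,\eta,\zeta$. By Lemma \ref{lem:triples} we may thus assume that $(f,g,h)$ has a filling. After composing the filling with a $2$-cell to $z$, we may assume that $r_1,r_2,r_3$ have target $z$. The induction hypothesis provides
\[
C:p\Rrightarrow f_g\cdot r_1,\qquad D:g_f\cdot r_1\Rrightarrow q,\qquad E:h_g\cdot r_2\Rrightarrow s .
\]
Composing \eqref{eq:cube} with $f\cdot C$ on the left and $h\cdot E$ on the right, we obtain
\begin{multline*}
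\bigl[(f\cdot C)\then(A_{f,g}\cdot r_1)\then(g\cdot D)\bigr]\then
\bigl[(g\cdot(D^{-1}\then B_g))\then(A_{g,h}\cdot r_2)\then(h\cdot E)\bigr]\\
=\bigl[(f\cdot(C\then B_f))\then(A_{f,h}\cdot r_3)\then(h\cdot(B_h\then E))\bigr].
\end{multline*}
The three brackets are the three required bridges.

\smallskip\noindent\emph{Step 3: if $|\xi|=|\eta|$, then $b(\xi,\eta)$ is an identity.}
A sequence of steps $f_1,\dots,f_n$ from $u$ to $z$ determines the element $(f_1,\,f_2\cdot\ldots\cdot f_n)$ of $X$, and every element of $X$ arises in this way. By (P1) and Step 2, it suffices to treat two sequences that are equal or differ by one exchange. If the first step is not exchanged, then $\xi=\eta$. Otherwise the first steps $f$ and $g$ form a Peiffer pair. In both cases $\xi=(f,f_g\cdot r)$ and $\eta=(g,g_f\cdot r)$ for some $r$, and the bridge $A_{f,g}\cdot r$ is an identity.

\smallskip\noindent\emph{Step 4: conclusion.}
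By Steps 2 and 3, the arrow $b(\xi,\eta)$ depends only on $|\xi|$ and $|\eta|$. The bridges therefore form a contractible subgroupoid of $\K(u,z)$ containing all the objects. By (P2) it remains to see that every elementary $3$-cell $p\cdot v\gamma v'\cdot q$ of $\K(u,z)$ is a bridge. If $p$ begins with a step $f$, this cell has the form $f\cdot C$, which is a bridge because $A_{f,f}$ is an identity. If $p$ is an identity, the cell is $A_{f,g}\cdot q$, where $(f,g)$ is the whiskering by $v$ and $v'$ of the critical pair filled by $\gamma$. This is a bridge as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Book} D.~Ara, A.~Burroni, Y.~Guiraud, P.~Malbos, F.~M\'etayer and S.~Mimram, \emph{Polygraphs: From Rewriting to Higher Categories}, London Math. Soc. Lecture Note Series 495, Cambridge University Press, 2025.

\bibitem{BD} I.~Beylin and P.~Dybjer, Extracting a proof of coherence for monoidal categories from a proof of normalization for monoids, in \emph{TYPES '95}, Lecture Notes in Computer Science 1158 (1996), 47--61.

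\bibitem{Deligne} P.~Deligne, Action du groupe des tresses sur une cat\'egorie, \emph{Invent. Math.} 128 (1997), 159--175.

\bibitem{GM09} Y.~Guiraud and P.~Malbos, Higher-dimensional categories with finite derivation type, \emph{Theory Appl. Categ.} 22 (2009), 420--478.

\bibitem{GM12} Y.~Guiraud and P.~Malbos, Higher-dimensional normalisation strategies for acyclicity, \emph{Adv. Math.} 231 (2012), 2294--2351.

\bibitem{Henry} S.~Henry, Rewriting and presentations of quasicategories, arXiv:2608.02529 (2026).

\bibitem{JS} A.~Joyal and R.~Street, Braided tensor categories, \emph{Adv. Math.} 102 (1993), 20--78.

\bibitem{Kelly} G.~M.~Kelly, On MacLane's conditions for coherence of natural associativities, commutativities, etc., \emph{J. Algebra} 1 (1964), 397--402.

\bibitem{Lucas} M.~Lucas, A coherence theorem for pseudonatural transformations, \emph{J. Pure Appl. Algebra} 221 (2017), 1146--1217; arXiv:1508.07807. Theorem numbers refer to the arXiv text.

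\bibitem{ML} S.~Mac Lane, Natural associativity and commutativity, \emph{Rice Univ. Studies} 49 (1963), 28--46.

\bibitem{MP} S.~Mac Lane and R.~Par\'e, Coherence for bicategories and indexed categories, \emph{J. Pure Appl. Algebra} 37 (1985), 59--80.

\bibitem{MaPo} C.~Malkiewich and K.~Ponto, Coherence for bicategories, lax functors, and shadows, arXiv:2109.01249 (2021).

\bibitem{Newman} M.~H.~A.~Newman, On theories with a combinatorial definition of ``equivalence'', \emph{Ann. of Math.} 43 (1942), 223--243.

\bibitem{Power} A.~J.~Power, A general coherence result, \emph{J. Pure Appl. Algebra} 57 (1989), 165--173.

\bibitem{Saville} P.~Saville, \emph{Cartesian closed bicategories: type theory and coherence}, PhD thesis, arXiv:2007.00624 (2020).

\bibitem{SOK} C.~C.~Squier, F.~Otto and Y.~Kobayashi, A finiteness condition for rewriting systems, \emph{Theoret. Comput. Sci.} 131 (1994), 271--294.

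\end{thebibliography}

\end{document}
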